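\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\newcommand*\D{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ME}{\mathbb{E}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
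\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Regular affine processes on positive Hilbert-Schmidt operators]{A characterization of regular affine processes on positive Hilbert-Schmidt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stochastically continuous, regular affine Markov processes on the cone of positive self-adjoint Hilbert-Schmidt operators on an infinite-dimensional Hilbert space. Cox, Karbach and Khedher [\textit{Stochastic Process.\ Appl.} \textbf{151} (2022) 191--229] constructed such processes from a bounded drift and jump measures with second moments. They asked whether the moment conditions can be dropped and whether a diffusion term can occur.

We prove existence without any moment condition on the large jumps, with killing, and with a linear drift that may generate an arbitrary positive $C_0$-semigroup. Conversely, every regular affine process comes from exactly one of our parameter sets with bounded drift. In particular, it has no diffusion part. Regularity is essential for this conclusion: we also construct an affine process on the whole cone that has continuous paths and is not deterministic.
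\end{abstract}
\maketitle

\section{Introduction}
In this article we give necessary and sufficient parameter conditions for regular \emph{affine} processes on the cone $\Hp$ of \emph{positive self-adjoint Hilbert-Schmidt operators} on an infinite-dimensional Hilbert space. A stochastically continuous Markov process $X$ on $\Hp$ is affine if
\begin{equation}\label{eq:affine}
\ME_x\big[\E^{-\ip{X_t}{u}}\big]=\E^{-\phi(t,u)-\ip{x}{\psi(t,u)}},\qquad t\ge0,\quad x,u\in\Hp,
\end{equation}
with exponents $\phi(t,u)\in[0,\infty)$ and $\psi(t,u)\in\Hp$. It is \emph{regular} if the time derivatives of the exponents at $t=0$ exist and are continuous at $u=0$. Such processes serve as instantaneous covariances in infinite-dimensional stochastic volatility models, see \cite{BRS18,CKK22b}.

The basic existence theorem is due to Cox, Karbach and Khedher \cite[Theorem 2.8]{CKK22}. It requires a bounded linear drift and jump measures with finite second moments, and it makes no claim of necessity. Its authors ask whether existence holds without moment conditions, and whether and when a diffusion term is possible \cite[Sections 1 and 5]{CKK22}. The following is a short form of our main results, Theorems \ref{thm:ex} and \ref{thm:char}.

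\begin{theorem}\label{thm:intro}
Let $b\in\Hp$, let $B$ generate a $C_0$-semigroup that leaves $\Hp$ invariant, and let $m$ and $\mu$ be jump measures as in Definition \ref{def:adm}, on whose large jumps no moment condition is imposed. Then there is an affine process on $\Hp$ whose exponents are the maximal mild solution of
\begin{align*}
\partial_t\phi&=\ip{b}{\psi}+\int\big(1-\E^{-\ip{\xi}{\psi}}\big)\,m(\D\xi),&\phi(0,u)&=0,\\
\partial_t\psi&=B^*\psi+\int\big(1-\E^{-\ip{\xi}{\psi}}\big)\,\frac{\mu(\D\xi)}{1\wedge\|\xi\|^2},&\psi(0,u)&=u.
\end{align*}
It is regular if and only if $B$ is bounded. Conversely, every regular affine process on $\Hp$ is obtained in this way from exactly one tuple $(b,B,m,\mu)$.
\end{theorem}

The processes may be killed or explode, and we give an exact criterion for conservativeness. Theorem \ref{thm:intro} excludes diffusion in the regular class. Outside this class the answer is different: Theorem \ref{thm:diff} provides an affine process on $\Hp$ with continuous paths, a linear functional of which is a non-constant martingale.

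In finite dimensions, regular affine processes were characterized in \cite{DFS03} on $\R_+^m\times\R^n$ and in \cite{CFMT11} on positive semi-definite matrices. Mayerhofer \cite{May12} showed that for matrices of size at least two the jumps have finite variation. On $\Hp$, Karbach \cite{Kar26} obtained c\`adl\`ag versions of the processes of \cite{CKK22}, under the same parameter conditions, by finite-rank approximation. In \cite{Kar24} he treated drifts given by the Lyapunov operator of a coercive operator, under a compact containment assumption. Long-time behaviour is studied in \cite{FK24}. Cox, Cuchiero and Khedher \cite{CCK24} showed that non-degenerate infinite-dimensional Wishart processes have finite rank. Their method of passing to finite-dimensional compressions is also the starting point of our converse.

The main difficulty is that $\Hp$ has no interior and is not locally compact. Without moments the Riccati equations may have several solutions, and uniqueness cannot be recovered by starting in the interior. Moreover, finite-dimensional compressions show neither that the drift is bounded nor that the jumps are Hilbert-Schmidt operators and square summable. We use the order structure to overcome these problems. The process is built by monotone iteration of an equation driven by a Poisson random measure. Equations of this type go back to \cite{DL06} for affine processes, and the iteration is familiar from Hawkes processes \cite{BM96}. The missing interior points are replaced by elements of the cone that dominate the parameters. The drift is controlled by a dimension-free version of Mayerhofer's argument, and the jumps by a differential inequality for $\ME[\exp(-\eps\|X_t\|^2)]$.

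\subsection{Layout of the article}
Section \ref{sec:main} contains the definitions and the main results. The Riccati equations are analysed in Section \ref{sec:ric}. Existence is proved in Section \ref{sec:ex} and the converse in Section \ref{sec:nec}. Section \ref{sec:diff} presents the affine diffusion. Appendices \ref{app:orth} and \ref{app:gen} contain two lemmas on the cone.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $\R_+=[0,\infty)$. The bounded operators on a Banach space $Y$ are denoted by $\cL(Y)$, and $(f*g)(t)=\int_0^tf(t-s)g(s)\D s$. A map on a cone is called \emph{linear} if it is additive and positively homogeneous. Constants $C$ may change from line to line.

\subsection{Setting}
Let $H$ be a separable infinite-dimensional real Hilbert space with orthonormal basis $(e_n)$, and put $\be_n=e_n\otimes e_n$. Let $\cH$ be the space of self-adjoint Hilbert-Schmidt operators on $H$, with $\ip xy=\tr(xy)$, norm $\|\cdot\|$, and the order $\le$ induced by $\Hp$. For $x\in\cH$ we write $x=x^+-x^-$ and $|x|=x^++x^-$. For a closed subspace $U\subseteq H$ with orthogonal projection $P_U$ we set $\pi_Ux=P_UxP_U$ and $\Hp_U=\pi_U\Hp$. A semigroup on $\cH$ is \emph{positive} if it leaves $\Hp$ invariant. An \emph{$\Hp$-valued measure} is a set function $\mu$ with values in $\Hp$ such that $\ip{x}{\mu(\cdot)}$ is a measure for each $x\in\Hp$. We use four elementary facts.

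\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} The cone $\Hp$ is self-dual. Hence $\|x+y\|^2\ge\|x\|^2+\|y\|^2$ for $x,y\in\Hp$, and bounded monotone sequences in $\Hp$ converge in norm.
\item\label{P2} Every linear $l\colon\Hp\to\R_+$ equals $\ip a\cdot$ with $a\in\Hp$. Every bilinear $l\colon\Hp\times\Hp\to\R_+$ equals $\ip{D\,\cdot}{\cdot}$ with $D\in\cL(\cH)$. Indeed, unit vectors with $l(x_n,u_n)\ge8^n$ would give $l(\sum2^{-n}x_n,\sum2^{-n}u_n)=\infty$, and the linear case is similar.
\item\label{P3} The functions $\E^{-\ip\cdot u}$, $u\in\Hp$, form a multiplicative class generating the Borel $\sigma$-algebra of $\Hp$. In particular, finite measures are determined by their Laplace transforms.
\item\label{P4} Suppose that $\Theta(u)=c+\ip au+\int(1-\E^{-\ip\xi u})\,n(\D\xi)$ is finite on $\Hp_U$, where $a\in\Hp_U$ and $n$ is a measure on $\Hp_U\setminus\{0\}$. For $v\in\Hp_U$, the function $\Theta(\cdot+v)-\Theta$ is the Laplace transform of $\ip av\delta_0+(1-\E^{-\ip\xi v})\,n(\D\xi)$. Hence $\Theta$ determines $(c,a,n)$.
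\end{enumerate}

\section{Affine processes on \texorpdfstring{$\Hp$}{H+} and statement of main results}\label{sec:main}
We consider Markov processes with a sub-Markovian transition function $p_t(x,\cdot)$ on $\Hp$, where $p_0(x,\cdot)=\delta_x$. Processes with the same transition function are identified. The missing mass is sent to an isolated cemetery $\dagger$. We put $\|\dagger\|=\infty$ and $\E^{-\ip\dagger u}=0$ for all $u\in\Hp$, including $u=0$.

\begin{definition}
The process is \emph{affine} if \eqref{eq:affine} holds and $t\mapsto p_t(x,\cdot)$ is weakly continuous for each $x$. It is \emph{conservative} if $p_t(x,\Hp)=1$ for all $t$ and $x$. An affine process is \emph{regular} if $\partial_t\phi(t,u)|_{t=0+}$ and $\partial_t\psi(t,u)|_{t=0+}$ exist for all $u\in\Hp$ and are continuous at $u=0$.
\end{definition}

This is the notion of regularity used in \cite{CKK22}. As in \cite{CFMT11}, stochastic continuity is part of the definition. We treat killing as a jump to $\dagger$ and set
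\[
E=(\Hp\setminus\{0\})\cup\{\dagger\},\qquad E_k=\{\xi\in E:\|\xi\|\le k\},\quad k\in\N.
\]

\begin{definition}\label{def:adm}
An \emph{admissible parameter set} $(b,B,m,\mu)$ is given by
\begin{enumerate}
\item a vector $b\in\Hp$;
\item the generator $B$ of a positive $C_0$-semigroup $(S_t)_{t\ge0}$ on $\cH$;
\item a measure $m$ on $E$ with $\int_E(1\wedge\|\xi\|^2)\,m(\D\xi)<\infty$ and $\int_{E_1}\ip\xi u\,m(\D\xi)<\infty$ for all $u\in\Hp$;
\item an $\Hp$-valued measure $\mu$ on $E$ such that the kernel
\[
M(x,\D\xi)=\frac{\ip{x}{\mu(\D\xi)}}{1\wedge\|\xi\|^2}
\]
satisfies $\int_{E_1}\ip\xi u\,M(x,\D\xi)<\infty$ whenever $x,u\in\Hp$ and $\ip xu=0$.
\end{enumerate}
We write $\nu(x,\cdot)=m+M(x,\cdot)$.
\end{definition}

The last condition implies its own extension to all pairs $x,u$. For this reason no truncation function is needed.

\begin{lemma}\label{lem:mean}
For each $k\in\N$ there are $a_k\in\Hp$ and $D_k\in\cL(\cH)$ with
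\[
\int_{E_k}\ip\xi u\,\nu(x,\D\xi)=\ip{a_k+D_kx}{u},\qquad x,u\in\Hp.
\]
\end{lemma}
\begin{proof}
By \ref{P2} it suffices to show that $\Lambda(x,u)=\int_{E_1}(1\wedge\ip\xi u)\,M(x,\D\xi)$ is always finite. Write $H=U\oplus U'$ with both summands infinite-dimensional. We have $y\le2(\pi_Uy+\pi_{U'}y)$ for $y\in\Hp$, and $\Lambda$ is monotone and subadditive in each argument. So we may assume that each of $x,u$ lies in $\Hp_U$ or $\Hp_{U'}$. If they lie in different cones, they are orthogonal. Otherwise Lemma \ref{lem:orth} applies.
\end{proof}

By Lemma \ref{lem:mean} and \ref{P2} we can define $F\colon\Hp\to\R_+$ and $G\colon\Hp\to\Hp$ by
\begin{equation}\label{eq:FG}
F(u)+\ip{x}{G(u)}=\ip bu+\int_E\big(1-\E^{-\ip\xi u}\big)\,\nu(x,\D\xi),\qquad x\in\Hp.
\end{equation}
The \emph{generalized Riccati equations}, in mild form, are
\begin{equation}\label{eq:ric}
\psi(t,u)=S_t^*u+\int_0^tS^*_{t-s}G(\psi(s,u))\D s,\qquad\phi(t,u)=\int_0^tF(\psi(s,u))\D s.
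\end{equation}
Solutions are required to be continuous in $t$, with $\psi(t,u)\in\Hp$. A solution is \emph{maximal} if it dominates every solution with the same initial value.

\begin{theorem}\label{thm:ex}
Let $(b,B,m,\mu)$ be admissible. Then \eqref{eq:ric} has a maximal solution $(\phi,\psi)$ for every $u\in\Hp$, and there is an affine process $X$ on $\Hp$, with lifetime $\zeta$, whose exponents are $\phi$ and $\psi$. Moreover:
\begin{enumerate}
\item\label{it:cons} $X$ is conservative if and only if $m(\{\dagger\})=0$ and $\psi(\cdot,0)=0$. In this case \eqref{eq:ric} has only one solution for each $u$. It is sufficient that $m(\{\dagger\})=0$ and
\begin{equation}\label{eq:tail}
\sup_{s\ge1}\,s\,\big\|\mu(\{\|\xi\|>s\})\big\|<\infty.
\end{equation}
\item\label{it:mom} If $\int_E\|\xi\|^2\,\nu(x,\D\xi)<\infty$ for all $x$, then $X$ is conservative and $\ME_x\|X_t\|^2\le C\E^{Ct}(1+\|x\|^2)$.
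\item\label{it:path} If $\|S_t\|\le\E^{\omega t}$ for some $\omega$ and all $t$, then $X$ has a version that is c\`adl\`ag in norm on $[0,\zeta)$. If $B$ is bounded, the jumps of this version lie in $\Hp$ and
\begin{equation}\label{eq:purejump}
X_t=x+\int_0^t(b+BX_s)\D s+\sum_{s\le t}(X_s-X_{s-}),\qquad t<\zeta.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:char}
The process of Theorem \ref{thm:ex} is regular if and only if $B$ is bounded. The map $(b,B,m,\mu)\mapsto X$ is a bijection from the admissible parameter sets with $B\in\cL(\cH)$ onto the regular affine processes on $\Hp$. In particular, every regular affine process has a version satisfying \eqref{eq:purejump}.
\end{theorem}

\begin{theorem}\label{thm:diff}
There are a conservative affine process $X$ on $\Hp$ and $w\in\Hp$ such that, for every initial value $x$, the paths of $X$ are norm continuous and $\ip Xw$ is a square-integrable martingale, which is non-constant if $x\neq0$. This process is not regular.
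\end{theorem}

\begin{remark}[Comparison to \cite{CKK22}]
Let $(\tilde b,\tilde B,m,\tilde\mu)$ be admissible in the sense of \cite[Definition 2.3]{CKK22}. Put $\mu=\tilde\mu/(1\vee\|\xi\|^2)$, $b=\tilde b-a_1$ and $B=\tilde B-D_1$. The drift conditions of \cite{CKK22} say that $b\in\Hp$ and that $\ip{Bx}u\ge0$ for orthogonal $x,u\in\Hp$. By Lemma \ref{lem:gen}, $(b,B,m,\mu)$ is admissible in our sense, and the function $R$ of \cite{CKK22} equals $B^*+G$. Thus the processes of \cite[Theorem 2.8]{CKK22} form the special case of Theorem \ref{thm:ex} \ref{it:mom} in which $B$ is bounded. The formula for their generator on the functions $\E^{-\ip\cdot u}$ is the derivative of \eqref{eq:affine} at $t=0$.
\end{remark}

\begin{proof}[Outline of the proofs]
We first replace jumps of norm greater than $k$ by killing. This makes the Riccati equations Lipschitz and the process square integrable. As $k\to\infty$, the exponents decrease to the maximal solution and the processes extend one another. For the converse we show that the compressions of a regular process generate affine processes on $d\times d$ matrices. The matrix drift condition then forces the diffusion coefficient to vanish as $d\to\infty$. It remains to assemble the compressed parameters into an admissible set, and to show that the process selects the maximal solution. The diffusion of Theorem \ref{thm:diff} is built from a Volterra square-root process.
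\end{proof}

\section{Analysis of the generalized Riccati equations}\label{sec:ric}
In this section and the next, $(b,B,m,\mu)$ is admissible. Note that $(S_t^*)$ is also a positive $C_0$-semigroup.

\subsection{The maximal solution}
Define $F_k$ and $G_k$ as in \eqref{eq:FG}, with the integrand replaced by
\[
\varrho_k(\xi,u)=1-\one_{E_k}(\xi)\,\E^{-\ip\xi u}.
\]
These functions are increasing in $u$ and decreasing in $k$. Moreover,
\begin{equation}\label{eq:gk}
0\le G_k(u)-G(u)\le\gamma_k:=\mu(\{k<\|\xi\|<\infty\}),
\end{equation}
and $\|\gamma_k\|\to0$ by \ref{P1}. Likewise $F_k\to F$ uniformly. For $x\in\cH$ we have $|\ip{x}{G_k(u)-G_k(v)}|\le\ip{D_k|x|}{|u-v|}$. So $G_k$ is Lipschitz, and the same holds for $F_k$. In particular, $F$ and $G$ are continuous.

\begin{proposition}\label{prop:max}
With $F_k,G_k$ in place of $F,G$, the equations \eqref{eq:ric} have a unique solution $(\phi_k,\psi_k)$. As $k\to\infty$ it decreases to a solution $(\phi,\psi)$ of \eqref{eq:ric}. Every $f\in C([0,T],\Hp)$ with $f(t)\le S_t^*u+\int_0^tS^*_{t-s}G(f(s))\D s$ on $[0,T]$ satisfies $f\le\psi(\cdot,u)$. In particular, $(\phi,\psi)$ is maximal.
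\end{proposition}
\begin{proof}
The map $\Phi_kf(t)=S_t^*u+\int_0^tS^*_{t-s}G_k(f(s))\D s$ on $C([0,T],\Hp)$ preserves order, and a power of it is a contraction. So its iterates converge from any starting point to its unique fixed point $\psi_k$, and
\begin{equation}\label{eq:comp}
f\le\Phi_kf\ \Rightarrow\ f\le\psi_k,\qquad f\ge\Phi_kf\ \Rightarrow\ f\ge\psi_k.
\end{equation}
Since $G\le G_{k+1}\le G_k$, we get $\psi_{k+1}\le\psi_k$, and $f\le\psi_k$ for $f$ as in the statement. By \ref{P1}, $\psi_k$ converges pointwise to some $\psi$. By \eqref{eq:gk} and dominated convergence the limit satisfies \eqref{eq:ric}, and it is therefore continuous.
\end{proof}

\subsection{Uniqueness of solutions}
\begin{proposition}\label{prop:cons}
If $\psi(\cdot,0)=0$, then \eqref{eq:ric} has only one solution for each $u$. Condition \eqref{eq:tail} implies $\psi(\cdot,0)=0$.
\end{proposition}
\begin{proof}
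Let $f$ solve the first equation in \eqref{eq:ric}, and put $g=\psi(\cdot,u)-f\ge0$. As $G$ is subadditive, $g(t)\le\int_0^tS^*_{t-s}G(g(s))\D s$. Hence $g\le\psi(\cdot,0)$ by Proposition \ref{prop:max}, which proves the first claim. For $r>0$ and $\|u\|\le r$ we have
\[
G(u)\le D_1^*u+\int_{E\setminus E_1}(1\wedge r\|\xi\|)\,\mu(\D\xi)=D_1^*u+r\int_0^{1/r}\mu(\{\|\xi\|>s\vee1\})\D s.
\]
Under \eqref{eq:tail} this gives $\|G(u)\|\le Cr(1+\log^+(1/r))$. Osgood's lemma, applied to $\|\psi(t,0)\|$, yields $\psi(\cdot,0)=0$.
\end{proof}

\begin{example}
Let $b$, $B$ and $m$ vanish, let $\alpha\in(0,1)$, and let $M(x,\cdot)$ be the image of $\ip{x}{\be_1}s^{-1-\alpha}\D s$ under $(0,\infty)\ni s\mapsto s\be_1$. Then $G(u)=c\ip{u}{\be_1}^\alpha\be_1$ with $c>0$. For $u=0$ both $0$ and $(c(1-\alpha)t)^{1/(1-\alpha)}\be_1$ are solutions. So uniqueness can fail, and the factor $s$ in \eqref{eq:tail} cannot be replaced by $s^\alpha$.
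\end{example}

For bounded $B$, uniqueness always holds on a dense set of initial values. The proof is a scaling argument of the kind used for concave operators in \cite{Kra64}.

\begin{proposition}\label{prop:uniq}
If $B$ is bounded, there is $v\in\Hp$ such that \eqref{eq:ric} has only one solution with initial value $u+\delta v$, for all $u\in\Hp$ and $\delta>0$.
\end{proposition}
\begin{proof}
Choose $k_j$ with $\|\gamma_{k_j}\|\le2^{-j}$. Lemma \ref{lem:gen}, applied to $B^*$, gives $v\ge\sum_jj\gamma_{k_j}$ and $c>0$ with $S_t^*v\ge\E^{-ct}v$. Let $f$ solve the first equation in \eqref{eq:ric} with $f(0)=u+\delta v$. Fix $T$ and $j$, and set $\eps=\E^{cT}/(\delta j)$. Since $f(t)\ge\delta S_t^*v$, we have $\eps f\ge\gamma_{k_j}$ on $[0,T]$. Also $\lambda G(y)\ge G(\lambda y)$ for $\lambda\ge1$. Therefore $g(t)=\E^{\eps t}f(t)$ satisfies
\[
g'=B^*g+\eps g+\E^{\eps t}G(f)\ge B^*g+\gamma_{k_j}+G(g)\ge B^*g+G_{k_j}(g)
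\]
on $[0,T]$. By variation of constants and \eqref{eq:comp}, $g\ge\psi_{k_j}(\cdot,u+\delta v)\ge\psi(\cdot,u+\delta v)$. Letting $j\to\infty$ shows that $f$ is the maximal solution.
\end{proof}

\section{Existence of affine pure-jump processes in \texorpdfstring{$\Hp$}{H+}}\label{sec:ex}
\subsection{Preliminaries: a monotone jump intensity}
Fix an injective $x_*\in\Hp$ and put $\nu_*=\nu(x_*,\cdot)$. If $\nu_*(A)=0$, then $m(A)=0$ and $\mu(A)=0$. Thus $\nu(y,\cdot)\ll\nu_*$ for all $y\in\Hp$. Take a refining sequence of countable Borel partitions of $E$ that generates the Borel $\sigma$-algebra and whose cells are bounded away from $0$. Let $A_n(\xi)$ be the cell of the $n$-th partition that contains $\xi$, and define, with $0/0=0$,
\[
\lambda(y,\xi)=\liminf_{n\to\infty}\frac{\nu(y,A_n(\xi))}{\nu_*(A_n(\xi))},\qquad\lambda(\dagger,\xi)=\infty.
\]
We regard $\dagger$ as the largest element of $\Hp\cup\{\dagger\}$ and as the limit of every unbounded increasing sequence. By \ref{P1}, every countable family in $\Hp$ then has a sum, which does not depend on the order of summation.

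The function $\lambda$ is jointly measurable and increasing in $y$. By martingale convergence, $\lambda(y,\cdot)$ is a density of $\nu(y,\cdot)$ for $y\in\Hp$. If $y_n\uparrow y\in\Hp$, then $\nu(y_n,A)\to\nu(y,A)$ for each cell $A$, so
\begin{equation}\label{eq:lam}
\lambda(y_n,\cdot)\uparrow\lambda(y,\cdot)\qquad\nu_*\text{-a.e.}
\end{equation}

Let $N$ be a Poisson random measure on $(0,\infty)\times E\times\R_+$ with intensity $\D s\,\nu_*(\D\xi)\D r$, and let $(\cF_t)$ be its augmented filtration. Given a predictable process $Y$ in $\Hp\cup\{\dagger\}$, we call an atom $(s,\xi,r)$ of $N$ \emph{accepted by $Y$} if $r<\lambda(Y_s,\xi)$. If $Y\ne\dagger$ holds $\MP\otimes\D s$-a.e., the accepted pairs $(s,\xi)$ form a point process $N^Y$ with compensator $\nu(Y_s,\D\xi)\D s$.

\subsection{Processes with bounded jumps}
Fix $x\in\Hp$ and $k\in\N$. For predictable $Y$ define
\begin{equation}\label{eq:T}
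\cT_k(Y)_t=S_tx+\int_0^tS_sb\D s+\sum_{(s,\xi,r)\in N,\ s<t}\one_{E_k}(\xi)\one_{\{r<\lambda(Y_s,\xi)\}}\,S_{t-s}\xi.
\end{equation}
This process is predictable, being an increasing limit of left-continuous adapted processes. The map $\cT_k$ preserves order pathwise.

\begin{lemma}\label{lem:fix}
The iterates $\cT_k^n(0)$ increase to a predictable process $Y^k$ with $\cT_k(Y^k)=Y^k$ up to indistinguishability, and $\sup_{t\le T}\ME\|Y_t^k\|^2\le C_{k,T}(1+\|x\|^2)$. For $Y=Y^k$ and each $t$, almost surely,
\begin{equation}\label{eq:mild}
\cT_k(Y)_t=S_tx+\int_0^tS_{t-s}(b+a_k+D_kY_s)\D s+\int_0^tS_{t-s}\D L_s,
\end{equation}
where $L_t=\int_0^t\int_{E_k}\xi\,\big(N^Y(\D s,\D\xi)-\nu(Y_s,\D\xi)\D s\big)$ is a square-integrable martingale.
\end{lemma}
\begin{proof}
Let $Y$ be predictable with $\int_0^T\ME\|Y_s\|^2\D s<\infty$. Since
\begin{equation}\label{eq:second}
\int_{E_k}\|\xi\|^2\,\nu(y,\D\xi)\le C_k(1+\|y\|),
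\end{equation}
the martingale $L$ is well defined. If only jumps with $\|\xi\|>1/j$ are retained, the sum in \eqref{eq:T} is finite and can be compensated. As $j\to\infty$, the compensated parts converge in $L^2$, and the compensators converge by Lemma \ref{lem:mean} and \ref{P1}. This proves \eqref{eq:mild} for such $Y$. The It\^o isometry now gives
\[
\ME\|\cT_k(Y)_t\|^2\le C\Big(1+\|x\|^2+\int_0^t\ME\|Y_s\|^2\D s\Big),\qquad t\le T,
\]
where $C$ depends on $k$ only through bounds for $\|a_k\|$, $\|D_k\|$ and $C_k$.

The iterates $Y^{k,n}=\cT_k^n(0)$ increase, and $\ME\|Y^{k,n}_t\|^2\le C(1+\|x\|^2)\E^{Ct}$ by induction. Their limit $Y^k$ obeys the same bound. By \eqref{eq:lam}, the predictable set
\[
\big\{(\omega,s,\xi,r):\ \sup\nolimits_n\lambda(Y_s^{k,n},\xi)\le r<\lambda(Y^k_s,\xi)\big\}
\]
is null for $\MP\otimes\D s\otimes\nu_*\otimes\D r$, so almost surely it contains no atom of $N$. Thus the sets of atoms accepted by $Y^{k,n}$ increase to the set accepted by $Y^k$, and $\cT_k(Y^k)=Y^k$.
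\end{proof}

Let $X^k_t$ be given by \eqref{eq:T} with $Y=Y^k$ and with $s\le t$ in place of $s<t$. Then $X_t^k=Y_t^k$ a.s.\ for each $t$. On bounded time intervals $Y^k$ accepts only finitely many atoms with $\xi\in E\setminus E_k$. Let $\tau_k$ be the time of the first one.

\begin{lemma}\label{lem:aff}
For $0\le t\le T$ and $u\in\Hp$,
\begin{equation}\label{eq:affk}
\ME\big[\one_{\{T<\tau_k\}}\E^{-\ip{X^k_T}u}\,\big|\,\cF_t\big]=\one_{\{t<\tau_k\}}\E^{-\phi_k(T-t,u)-\ip{X_t^k}{\psi_k(T-t,u)}}.
\end{equation}
\end{lemma}
\begin{proof}
Write $Y=Y^k$ and $h(s)=\psi_k(T-s,u)$. For $s\le t\le T$,
\[
h(s)=S^*_{t-s}h(t)+\int_s^tS^*_{r-s}G_k(h(r))\D r.
\]
Pair this identity with $x$ at $s=0$, with $b\D s$, and with each accepted $\xi\in E_k$ at its time $s\le t$, and add up. All terms are non-negative, so Tonelli's theorem gives, a.s.,
\begin{multline*}
\ip{x}{h(0)}+\int_0^t\ip b{h(s)}\D s+\int_0^t\!\int_{E_k}\ip\xi{h(s)}\,N^Y(\D s,\D\xi)\\
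=\ip{X^k_t}{h(t)}+\int_0^t\ip{Y_r}{G_k(h(r))}\D r<\infty.
\end{multline*}
Hence the non-negative process $\phi_k(T-t,u)+\ip{X_t^k}{h(t)}$ has the version
\[
Z_t=Z_0+\int_0^t\!\int_{E_k}\ip\xi{h(s)}\,N^Y(\D s,\D\xi)-\int_0^t\!\int_E\varrho_k(\xi,h(s))\,\nu(Y_s,\D\xi)\D s,
\]
which is c\`adl\`ag and of finite variation. By the chain rule, $\mathcal E_t=\one_{\{t<\tau_k\}}\E^{-Z_t}$ satisfies
\[
\mathcal E_t=\mathcal E_0-\int_0^t\!\int_E\mathcal E_{s-}\,\varrho_k(\xi,h(s))\,\big(N^Y(\D s,\D\xi)-\nu(Y_s,\D\xi)\D s\big).
\]
So $\mathcal E$ is a bounded local martingale, and thus a martingale.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
Since $\cT_k\le\cT_{k+1}$, we have $Y^k\le Y^{k+1}$. On $[0,\tau_k]$ we have $\cT_{k+1}(Y^k)=\cT_k(Y^k)=Y^k$. By induction, $\cT_{k+1}^n(0)\le Y^k$ on this interval. Hence $Y^{k+1}=Y^k$ on $[0,\tau_k]$. It follows that $\tau_{k+1}\ge\tau_k$ and that $X^{k+1}=X^k$ on $[0,\tau_k)$. Put $\zeta=\sup_k\tau_k$, and define $X_t=X_t^k$ for $t<\tau_k$ and $X_t=\dagger$ for $t\ge\zeta$. Letting $k\to\infty$ in \eqref{eq:affk} and using Proposition \ref{prop:max}, we obtain
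\[
\ME\big[\E^{-\ip{X_T}u}\,\big|\,\cF_t\big]=\E^{-\phi(T-t,u)-\ip{X_t}{\psi(T-t,u)}}.
\]
By \ref{P3} and the monotone class theorem, the laws of $X_t$ form a transition function, $X$ is Markov with this transition function, and \eqref{eq:affine} holds.

By \eqref{eq:mild}, $X^k$ is mean-square continuous. Taking $u=0$ shows that $\MP(t<\tau_k)$ and $\MP(t<\zeta)$ are continuous in $t$. So for bounded continuous $f$ the functions $t\mapsto\ME[f(X^k_t)\one_{\{t<\tau_k\}}]$ are continuous. By Dini's theorem $\MP(\tau_k\le t<\zeta)\to0$ locally uniformly, so these functions converge locally uniformly to $\int f\D p_t(x,\cdot)$. Thus $X$ is affine.

Assertion \ref{it:cons} follows from \eqref{eq:affine} with $u=0$, from $F(0)=m(\{\dagger\})$, and from Proposition \ref{prop:cons}.

In the situation of \ref{it:mom} there is no mass at $\dagger$, and \ref{P2} gives $\int_E\|\xi\|^2\,\nu(y,\D\xi)\le C(1+\|y\|)$. So \eqref{eq:tail} holds, and $\|a_k\|$, $\|D_k\|$ and the constants in \eqref{eq:second} are bounded in $k$. Lemma \ref{lem:fix} and Fatou's lemma give the moment bound for $t\le1$. The Markov property extends it to all $t$.

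For \ref{it:path} we use Kotelenez's theorem (\cite{Kot82}, see also \cite[Section 9.4]{PZ07}): if $\|S_t\|\le\E^{\omega t}$ and $L$ is a c\`adl\`ag square-integrable martingale in a Hilbert space, then $\int_0^tS_{t-s}\D L_s$ has a c\`adl\`ag version. By \eqref{eq:mild} each $X^k$ has such a version, and these versions agree on the intervals $[0,\tau_k)$. If $B$ is bounded, \eqref{eq:mild} is the variation of constants formula for
\[
X^k_t=x+\int_0^t(b+BX_s^k)\D s+J_t,\qquad J_t=\int_0^t(a_k+D_kY^k_s)\D s+L_t.
\]
As in the proof of \eqref{eq:mild}, $J_t$ is the sum of the accepted $\xi\in E_k$ up to time $t$. This proves \eqref{eq:purejump}.\qed

\section{Necessity of the admissibility conditions}\label{sec:nec}
In this section $X$ is an arbitrary regular affine process, with transition function $p_t$ and exponents $\phi,\psi$. We denote the time derivatives of the exponents at $t=0$ by $F$ and $R$, and put $\Psi_x(u)=F(u)+\ip x{R(u)}$.

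\subsection{Finite-dimensional compressions}
\begin{lemma}\label{lem:cont}
For each $x\in\Hp$ the function $\Psi_x$ is continuous on $\Hp$. The functions $F$ and $R$ are bounded on bounded sets.
\end{lemma}
\begin{proof}
Put $z_u(\xi)=\E^{-\ip{\xi-x}u}$. Then $\Psi_x(u)=\lim_{t\downarrow0}t^{-1}(1-\int z_u\D p_t(x,\cdot))$, and so
\begin{align*}
\Gamma(u,v)&:=\Psi_x(u)+\Psi_x(v)-\Psi_x(u+v)-\Psi_x(0)\\
&\phantom{:}=\lim_{t\downarrow0}\frac1t\int(1-z_u)(1-z_v)\D p_t(x,\cdot).
\end{align*}
By regularity, $\Psi_x(u)$ and $\Gamma(u,u)$ are bounded near $0$, and $\Gamma(u,u)\to0$ as $u\to0$. Since $z_{2u}=z_u^2$ and $z_u\le\E^{\ip xu}$, we have
\[
\Gamma(2u,2u)\le\big(1+\E^{\ip xu}\big)^2\,\Gamma(u,u),\qquad\Psi_x(2u)=2\Psi_x(u)-\Psi_x(0)-\Gamma(u,u).
\]
By repeated doubling, both functions are bounded on bounded sets. The uniform boundedness principle gives the same for $R$. The Cauchy-Schwarz inequality yields
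\[
|\Psi_x(u+v)-\Psi_x(u)|\le|\Psi_x(v)-\Psi_x(0)|+\sqrt{\Gamma(u,u)\Gamma(v,v)}.
\]
This tends to $0$ as $v\to0$ in $\Hp$, uniformly for bounded $u$. Continuity follows from the identity $u+(u'-u)^+=u'+(u'-u)^-$.
\end{proof}

We use the following matrix result. Affine processes on $\Hp_U$ are defined as on $\Hp$.

\begin{theorem}[{\cite[Theorem 2.4]{CFMT11}, \cite[Theorem 3.2]{May12}}]\label{thm:matrix}
Let $2\le d=\dim U<\infty$. The exponents of an affine process on $\Hp_U$ are differentiable at $t=0$, and for $x,u\in\Hp_U$ their derivatives satisfy
\begin{equation}\label{eq:matrix}
\begin{aligned}
F(u)&=F(0)+\ip{b_U}u+\int\big(1-\E^{-\ip\xi u}\big)\,m_U(\D\xi),\\
\ip x{R(u)}&=\ip x{R(0)}-2\ip x{u\alpha_Uu}+\ip{B_Ux}u+\int\big(1-\E^{-\ip\xi u}\big)\,M_U(x,\D\xi).
\end{aligned}
\end{equation}
Here $b_U,\alpha_U\in\Hp_U$ satisfy $b_U\ge(d-1)\alpha_U$. The map $B_U$ is linear, with $\ip{B_Ux}u\ge0$ whenever $\ip xu=0$. The measures $m_U$ and $M_U(x,\cdot)$ on $\Hp_U\setminus\{0\}$ integrate $1\wedge\|\xi\|$, and $M_U$ is linear in $x$.
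\end{theorem}

The compressed process $\pi_UX$ need not be Markov, so the theorem does not apply to it directly.

\begin{proposition}\label{prop:compress}
The functions $F$ and $R$ of $X$ satisfy \eqref{eq:matrix} for every subspace $U$ with $2\le\dim U<\infty$, with parameters as in Theorem \ref{thm:matrix}.
\end{proposition}
\begin{proof}
For $x\in\Hp_U$ let $Q_h(x,\cdot)$ be the image of $p_h(x,\cdot)$ under $\pi_U$. Its Laplace transform on $\Hp_U$ is $\exp(-\phi(h,u)-\ip x{T_hu})$, where $T_hu=\pi_U\psi(h,u)$. Laplace transforms are decreasing and log-convex. Taking $x=0$, and then large multiples of $x$, we see that $\phi(h,\cdot)$ and $\ip x{T_h\,\cdot}$ are increasing and concave.

By regularity, $\E^{-Ch}P_U\le T_hP_U\le\E^{Ch}P_U$ for small $h$. Monotonicity, concavity and $T_h0\ge0$ now give
\[
T_h\cK_a\subseteq\cK_{a+Ch},\qquad\text{where }\cK_a=\{u\in\Hp_U:\E^{-a}P_U\le u\le\E^aP_U\},\quad a\ge0.
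\]
The sets $\cK_a$ are compact and exhaust the relative interior of $\Hp_U$. By concavity \cite[Theorems 10.4 and 10.8]{Roc70}, the limits $h^{-1}\phi(h,u)\to F(u)$ and $h^{-1}(T_hu-u)\to\pi_UR(u)$ are uniform on each $\cK_a$, and $F$ and $\pi_UR$ are Lipschitz there.

Let $u\in\cK_a$ and $h=t/n$. The points $u_j=T_h^ju$, $j\le n$, stay in $\cK_{a+Ct}$. They satisfy $u_{j+1}=u_j+h\pi_UR(u_j)+o(h)$ uniformly in $j$. As for Euler's scheme, the Arzel\`a-Ascoli theorem and uniqueness for Lipschitz equations show that $u_n\to\psi_U(t,u)$ and $\sum_{j<n}\phi(h,u_j)\to\phi_U(t,u)$, where
\begin{equation}\label{eq:ricU}
\psi_U(t,u)=u+\int_0^t\pi_UR(\psi_U(s,u))\D s,\qquad\phi_U(t,u)=\int_0^tF(\psi_U(s,u))\D s.
\end{equation}
The $n$-fold composition $Q_{t/n}^n(x,\cdot)$ has Laplace transform $\exp(-\sum_{j<n}\phi(h,u_j)-\ip x{u_n})$. So it converges vaguely to a sub-probability measure $p^U_t(x,\cdot)$ with Laplace transform $\exp(-\phi_U(t,u)-\ip x{\psi_U(t,u)})$ at interior points $u$. By the flow property of \eqref{eq:ricU}, $p^U$ is a transition function.

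Extend $\phi_U$ and $\psi_U$ to all $u\in\Hp_U$ as decreasing limits along $u+\eps P_U$. The transform formula persists by monotone convergence, and \eqref{eq:ricU} persists by Lemma \ref{lem:cont}. The Laplace transforms are then continuous in $t$ for all $u$, including $u=0$, so $p^U$ is weakly continuous in $t$. Hence $p^U$ is affine, and its exponents have derivatives $F$ and $\pi_UR$. Now apply Theorem \ref{thm:matrix}.
\end{proof}

\subsection{The diffusion coefficient and the drift}
\begin{proposition}\label{prop:drift}
We have $\alpha_U=0$ for all $U$. There are $b\in\Hp$ and $B\in\cL(\cH)$ with $b_U=\pi_Ub$ and $\ip{B_Ux}u=\ip{Bx}u$ for all $U$ and $x,u\in\Hp_U$. The semigroup $S_t=\E^{tB}$ is positive, and $G:=R-B^*$ takes values in $\Hp$.
\end{proposition}
\begin{proof}
Let $p=e\otimes e$ for a unit vector $e\in U$. By \eqref{eq:matrix} and dominated convergence,
\[
\ip{b_U}p=\lim_{s\to\infty}s^{-1}F(sp),\qquad 2\ip{\alpha_U}p=-\lim_{s\to\infty}s^{-2}\ip p{R(sp)}.
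\]
Neither number depends on the subspace $U\ni e$. Since $b_U\ge(\dim U-1)\alpha_U$ and $\dim U$ is arbitrary, $\ip{\alpha_U}p=0$. Hence $\alpha_U=0$.

It follows that $\beta(x,u):=\ip{B_Ux}u=\lim_{s\to\infty}s^{-1}\ip x{R(su)}$ does not depend on $U$. It is a bilinear function of the finite-rank operators $x,u\in\Hp$. Let $\|x\|,\|u\|\le1$, and let $r=\sup\{\|R(v)\|:v\in\Hp,\ \|v\|\le1\}$, which is finite by Lemma \ref{lem:cont}. Note that $R(0)\ge0$. If $\ip xu=0$, then $\beta(x,u)\ge0$, and \eqref{eq:matrix} gives
\[
\int(1\wedge\ip\xi u)\,M_U(x,\D\xi)\le2\int\big(1-\E^{-\ip\xi u}\big)\,M_U(x,\D\xi)\le2r.
\]
For general $x,u\in\Hp_U$ choose $U'\perp U$ of the same dimension. By Lemma \ref{lem:orth}, $\int(1\wedge\ip\xi u)\,M_{U\oplus U'}(x,\D\xi)\le16r$. Then \eqref{eq:matrix} yields $|\beta(x,u)|\le18r$. Thus $\beta=\ip{B\,\cdot}\cdot$ with $B\in\cL(\cH)$.

By spectral truncation, $\ip{Bx}u\ge0$ for all orthogonal $x,u\in\Hp$. So $S$ is positive by Lemma \ref{lem:gen}. Similarly, $\ip{b_U}u=\lim_{s\to\infty}s^{-1}F(su)$ does not depend on $U$ and lies in $[0,F(u)]$, which gives $b$. Finally, $\ip x{G(u)}\ge0$ for $x,u\in\Hp$ of finite rank by \eqref{eq:matrix}, and for all $x,u\in\Hp$ by Lemma \ref{lem:cont}.
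\end{proof}

\begin{lemma}\label{lem:supp}
The exponents are locally Lipschitz in $t$ and satisfy \eqref{eq:ric}, the integral being understood weakly. Each $p_t(y,\cdot)$ is concentrated on $\{z:z\ge S_ty\}$.
\end{lemma}
\begin{proof}
The Chapman-Kolmogorov equation gives $\psi(t+h,u)=\psi(h,\psi(t,u))$ and $\phi(t+h,u)=\phi(t,u)+\phi(h,\psi(t,u))$. So the right derivatives at $t$ are $R(\psi(t,u))$ and $F(\psi(t,u))$. By stochastic continuity, $\phi(\cdot,u)$ is continuous and $\psi(\cdot,u)$ is weakly continuous, hence locally bounded. By Lemma \ref{lem:cont} the right derivatives are locally bounded. A continuous real function whose right derivative is bounded by $C$ is $C$-Lipschitz. Hence the exponents are locally Lipschitz. Integrating the right derivatives of $s\mapsto\ip{S_{t-s}x}{\psi(s,u)}$ and of $\phi(\cdot,u)$ gives \eqref{eq:ric}.

In particular $\psi(t,u)\ge S_t^*u$. Hence $\int\E^{-s\ip{z-S_ty}u}\,p_t(y,\D z)\le1$ for all $s>0$, which forces $\ip{z-S_ty}u\ge0$ for almost all $z$. Now let $u$ run through a countable dense subset of $\Hp$.
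\end{proof}

\subsection{The jump measures}
\begin{proposition}\label{prop:jumps}
There are $m$ and $\mu$ such that $(b,B,m,\mu)$ is admissible and $F,G$ are given by \eqref{eq:FG}.
\end{proposition}
\begin{proof}
We write $\pi_d$ and $\Hp_d$ when $U$ is the span of $e_1,\dots,e_d$.

\emph{Step 1: Jump measures on infinite matrices.} For $y\in\Hp$ and $d\in\N$ there is a measure $\nu_d(y,\cdot)=m_d+M_d(y,\cdot)$ on $\Hp_d\setminus\{0\}$ with
\begin{equation}\label{eq:nud}
F(u)+\ip y{G(u)}=\Psi_y(0)+\ip bu+\int\big(1-\E^{-\ip\xi u}\big)\,\nu_d(y,\D\xi),\qquad u\in\Hp_d.
\end{equation}
For $y$ of finite rank, use \eqref{eq:matrix} with $U$ containing $e_1,\dots,e_d$ and the range of $y$, and take images under $\pi_d$. For general $y$, sum the measures $M_d$ along the spectral decomposition of $y$. By \ref{P4}, $M_d$ is linear in $y$, and $\nu_d(y,\cdot)$ is the image of $\nu_{d+1}(y,\cdot)$ away from $0$.

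Let $\widehat\cH^+$ be the set of infinite symmetric positive semi-definite matrices, with the product $\sigma$-algebra. Put $\|\xi\|=\sup_d\|\pi_d\xi\|$ on it, so that $\Hp=\{\|\xi\|<\infty\}$. The sets $A_j=\{\xi_{11}=\dots=\xi_{j-1,j-1}=0<\xi_{jj}\}$ partition $\widehat\cH^+\setminus\{0\}$. For fixed $j$, the measures $\one_{A_j}(1\wedge\xi_{jj})\,\nu_d(y,\D\xi)$, $d\ge j$, are finite and consistent. Extend them by Kolmogorov's theorem, divide by the weight and sum over $j$. We obtain a unique measure $\nu(y,\cdot)=m+M(y,\cdot)$ on $\widehat\cH^+\setminus\{0\}$ whose images are the $\nu_d(y,\cdot)$ away from $0$, and $M$ is linear in $y$. For $\eps>0$ put
\begin{align*}
I_\eps(y)&=\Psi_y(0)+\int\big(1-\E^{-\eps\|\xi\|^2}\big)\,\nu(y,\D\xi)\in[0,\infty],\\
q_h(y)&=\int\E^{-\eps\|z-S_hy\|^2}\,p_h(y,\D z).
\end{align*}

\emph{Step 2: We show that $\liminf_{h\downarrow0}h^{-1}(1-q_h(y))\ge I_\eps(y)$.} Let $\rho_h$ be the image of $p_h(y,\cdot)$ under $z\mapsto\pi_d(z-S_hy)$. By Lemma \ref{lem:supp} it is a measure on $\Hp_d$. For $u\in\Hp_d$, the quotient $h^{-1}(1-\int\E^{-\ip\xi u}\rho_h(\D\xi))$ converges to \eqref{eq:nud}. In particular $h^{-1}(1-\rho_h(\Hp_d))\to\Psi_y(0)$. By \ref{P4} and the continuity theorem for Laplace transforms,
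\[
h^{-1}\big(1-\E^{-\tr\xi}\big)\rho_h(\D\xi)\longrightarrow\tr(\pi_db)\,\delta_0+\big(1-\E^{-\tr\xi}\big)\nu_d(y,\D\xi)
\]
weakly. The function $(1-\E^{-\eps\|\xi\|^2})/(1-\E^{-\tr\xi})$, with value $0$ at $0$, is bounded and continuous on $\Hp_d$. Therefore
\[
h^{-1}\Big(1-\int\E^{-\eps\|\xi\|^2}\rho_h(\D\xi)\Big)\longrightarrow\Psi_y(0)+\int\big(1-\E^{-\eps\|\xi\|^2}\big)\,\nu_d(y,\D\xi).
\]
The left-hand side is at most $h^{-1}(1-q_h(y))$. The claim follows as $d\to\infty$.

\emph{Step 3: The jumps are Hilbert-Schmidt and square summable.} Let $x\in\Hp$ satisfy $S_sx\ge\E^{-cs}x$ for some $c>0$ and all $s\ge0$. Put $\eps_s=\eps\E^{2\|B\|s}$ and
\[
a_\eps(s)=\int\E^{-\eps_s\|y\|^2}\,p_s(x,\D y)>0.
\]
For $z\ge S_hy$, \ref{P1} and the bound $\|S_hy\|\ge\E^{-\|B\|h}\|y\|$ give
\[
\eps_{s+h}\|z\|^2\ge\eps_s\|y\|^2+\eps\|z-S_hy\|^2.
\]
By Lemma \ref{lem:supp} and the Chapman-Kolmogorov equation,
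\[
a_\eps(s)-a_\eps(s+h)\ge\int\E^{-\eps_s\|y\|^2}\big(1-q_h(y)\big)\,p_s(x,\D y)\ge0.
\]
For $p_s(x,\cdot)$-almost all $y$ we have $y\ge\E^{-cs}x$, and hence $I_\eps(y)\ge\E^{-cs}I_\eps(x)$. By Step 2 and Fatou's lemma, $-a_\eps'(s)\ge\E^{-cs}I_\eps(x)a_\eps(s)$ wherever the derivative exists. As $-\log a_\eps$ is increasing, we conclude that
\begin{equation}\label{eq:key}
I_\eps(x)\int_0^t\E^{-cs}\D s\le\log a_\eps(0)-\log a_\eps(t)<\infty,\qquad t>0.
\end{equation}
Thus $\int(1\wedge\|\xi\|^2)\,\nu(x,\D\xi)<\infty$. Letting $\eps\downarrow0$ in \eqref{eq:key} gives
\[
\big(\Psi_x(0)+\nu(x,\{\|\xi\|=\infty\})\big)\int_0^t\E^{-cs}\D s\le\phi(t,0)+\ip x{\psi(t,0)}.
\]
Dividing by $t$ and letting $t\downarrow0$, we find $\nu(x,\{\|\xi\|=\infty\})=0$. By Lemma \ref{lem:gen}, every $y\in\Hp$ is dominated by such an $x$. So both conclusions hold for all $y\in\Hp$.

\emph{Step 4: Admissibility.} By Step 3 and \ref{P2}, $(1\wedge\|\xi\|^2)M(y,\D\xi)=\ip y{\mu(\D\xi)}$ for an $\Hp$-valued measure $\mu$ on $\Hp\setminus\{0\}$. For $u\in\Hp$, apply \eqref{eq:nud} to $\pi_du$ and let $d\to\infty$. Fatou's lemma and Lemma \ref{lem:cont} give $\int(1-\E^{-\ip\xi u})\,\nu(y,\D\xi)<\infty$. With $m(\{\dagger\})=F(0)$ and $\mu(\{\dagger\})=R(0)$, the set $(b,B,m,\mu)$ is therefore admissible. Identity \eqref{eq:FG} holds for $u\in\bigcup_d\Hp_d$. Both sides are continuous in $u$, so it holds on $\Hp$.
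\end{proof}

\begin{example}
The restriction found in Step 3 is not visible in the Riccati equations or their compressions. Let $F=0$ and $R(u)=\sum_n(1-\E^{-\ip u{\be_n}})\be_n$. Then $R$ is globally Lipschitz, and all its compressions have the form \eqref{eq:matrix}. However, $M(x,\cdot)=\sum_n\ip x{\be_n}\delta_{\be_n}$ puts infinite mass on the unit sphere when $\tr x=\infty$. By Proposition \ref{prop:jumps} and \ref{P4}, no affine process on $\Hp$ has these derivatives.
\end{example}

\subsection{Proof of Theorem \ref{thm:char}}
For the process of Theorem \ref{thm:ex}, equation \eqref{eq:ric} gives $\phi(t,u)=tF(u)+o(t)$ and $\psi(t,u)=S_t^*u+tG(u)+o(t)$. If $B$ is bounded, the process is regular with $R=B^*+G$. If it is regular, then $\Hp\subseteq\dom(B^*)$, and $B$ is bounded by the closed graph theorem. In this case $\ip x{B^*u}=\lim_{s\to\infty}s^{-1}\ip x{R(su)}$ determines $B$, and \ref{P4} determines $b$, $m$ and $\mu$. So the map is injective.

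Now let $X$ be any regular affine process. By Lemma \ref{lem:supp} and Proposition \ref{prop:jumps}, its exponents solve \eqref{eq:ric} for an admissible set with bounded $B$. Let $X'$ be the process that Theorem \ref{thm:ex} associates with this set. By Proposition \ref{prop:uniq}, the Laplace transforms of $X_t$ and $X'_t$ agree at all points $u+\delta v$. Letting $\delta\downarrow0$, they agree on $\Hp$. By \ref{P3} the transition functions coincide.\qed

\section{An affine diffusion on \texorpdfstring{$\Hp$}{H+}}\label{sec:diff}
In the following construction, mass leaves the diagonal entries of $X$, branches at an ideal point at infinity, and returns at once. This is the mechanism of the single point catalyst of Dawson and Fleischmann \cite{DF94}, whose link with Volterra equations is explained in \cite{MS15,AJ21}. Markovian lifts of Volterra square-root processes, on state spaces defined in terms of the kernel, are known from \cite{AE19,CT20}. Here we need a lift whose state space is all of $\Hp$ and whose paths are norm continuous.

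\subsection{Preliminaries: Volterra square-root processes}
\begin{theorem}[{\cite[Theorems 2.1, 2.3, 3.1 and Example 2.2]{AE19}}]\label{thm:volterra}
Let $K\ne0$ be completely monotone. Suppose that for some $\gamma\in(0,2]$ and all $T$, both $\int_0^hK^2$ and $\int_0^T(K(t+h)-K(t))^2\D t$ are $O(h^\gamma)$. Let $0\le\theta\in L^2_{\mathrm{loc}}(\R_+)$. Then
\[
V=K*\theta+K*\D Z,\qquad Z=\int_0^\cdot\sqrt{V_s}\D W_s,
\]
where $W$ is a Brownian motion, has a non-negative continuous weak solution with locally bounded moments of all orders. The curves $g_t(r)=\ME[V_{t+r}|\cF_t]$ have continuous versions. For $0\le f\in L^1_{\mathrm{loc}}(\R_+)$, the equation $v=K*(f-\frac12v^2)$ has a unique solution in $L^2_{\mathrm{loc}}(\R_+)$, and
\begin{equation}\label{eq:volterra}
\ME\Big[\exp\Big(-\int_0^rf(r-s)V_{t+s}\D s\Big)\,\Big|\,\cF_t\Big]=\exp\big(-((f-\tfrac12v^2)*g_t)(r)\big).
\end{equation}
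\end{theorem}

\subsection{Proof of Theorem \ref{thm:diff}}
\emph{Step 1: The kernel.} Let $q_n=2^n$, $Ae_n=-\frac12q_ne_n$ and $S_ty=\E^{tA}y\E^{tA}$. Then $S$ is a positive self-adjoint $C_0$-semigroup with $S_t\be_n=\E^{-q_nt}\be_n$. For $y\in\Hp$ define
\[
\kappa_n(t)=q_n^{7/8}\E^{-q_nt},\qquad w=\sum_nq_n^{-1/8}\be_n,\qquad\theta_y=\sum_n\ip y{\be_n}\kappa_n,\qquad\ell=\theta_w.
\]
Then $\int_t^\infty\theta_y=\ip{S_ty}w$, so $\theta_y$ is integrable. The function $\ell$ is completely monotone. Keeping one term with $1\le q_nt\le2$ shows that $\ell(t)\ge\E^{-2}t^{-3/4}$ for $t\le\frac12$.

By \cite[Theorem 5.5.4]{GLS90}, a non-zero, locally integrable, completely monotone function $\ell$ admits $c\ge0$ and a locally integrable completely monotone $K$ with $c\ell+K*\ell=1$. Here $c=0$, because $\ell$ is unbounded. From $tK(t)\ell(t)\le1$ we get $K(t)\le Ct^{-1/4}$ on bounded intervals. As $(K(t)-K(t+h))^2\le K(t)^2-K(t+h)^2$, Theorem \ref{thm:volterra} applies with $\gamma=\frac12$.

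Splitting $K$ at $1/q_j$ gives $\|K*\kappa_j\|_\infty\le Cq_j^{1/8}$. Since $\|\kappa_n\|_{L^1}=q_n^{-1/8}$, symmetry in $n$ and $j$ yields $\|\kappa_n*K*\kappa_j\|_\infty\le C2^{-|n-j|/8}$. By Young's inequality for sequences,
\begin{equation}\label{eq:young}
\sum_n\|\kappa_n*K*\theta_y\|_\infty^2\le C\|y\|^2,\qquad y\in\Hp.
\end{equation}

\emph{Step 2: The process.} Fix $x\in\Hp$ and put $x^n=\ip x{\be_n}\be_n$. Let $(V^n,Z^n)$ be independent solutions from Theorem \ref{thm:volterra} with $\theta=\theta_{x^n}$, and let $(\cF_t)$ be the product filtration. Put $V=\sum_nV^n$. Then $\ME V=g:=K*\theta_x$ is locally integrable. So $Z=\sum_nZ^n$ is a continuous square-integrable martingale with $\ME Z_t^2=\int_0^tg$, which is positive for $x\ne0$ and $t>0$. Define
\begin{equation}\label{eq:diffX}
X_t=S_tx+\sum_j(\kappa_j*V)(t)\,\be_j.
\end{equation}
We show that the series converges in $\cH$, uniformly on $[0,T]$. Let $V^{[d]}=\sum_{n\le d}V^n$. The Burkholder-Davis-Gundy and Minkowski inequalities give, for $p\ge1$,
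\[
\big\|V_t^{[d]}-\ME V_t^{[d]}\big\|^2_{L^{2p}(\Omega)}\le C_p\int_0^tK(t-s)^2\,\big\|V^{[d]}_s\big\|_{L^p(\Omega)}\D s.
\]
We have $\ME V^{[d]}\le g$, and $K^2*g=(K^2*K)*\theta_x$ is bounded on $[0,T]$. Taking $p=1,2,4,8$ in turn, we see that the left-hand side is bounded uniformly in $d$ and $t\le T$. By Fatou's lemma, $V-g\in L^{16}(0,T)$ a.s. H\"older's inequality gives
\[
\sup_{t\le T}|(\kappa_j*(V-g))(t)|\le q_j^{-1/16}\,\|V-g\|_{L^{16}(0,T)}.
\]
Together with \eqref{eq:young} this proves uniform convergence. So $X$ takes values in $\Hp$ and has norm continuous paths.

Stochastic convolution is associative \cite[Lemma 2.1]{ALP19}, so $\ell*V^n=1*\theta_{x^n}+Z^n$. Summing over $n$, we get
\begin{equation}\label{eq:mass}
\ip{X_t}w=\ip{S_tx}w+(\ell*V)(t)=\ip xw+Z_t.
\end{equation}

\emph{Step 3: The affine property.} Fix $u\in\Hp$, and let $v$ correspond to $f=\theta_u$ in Theorem \ref{thm:volterra}. Formula \eqref{eq:volterra} with $t=0$ and $\theta=\kappa_j$, together with Jensen's inequality, shows that $0\le\kappa_j*v\le\kappa_j*K*\theta_u$. By \eqref{eq:young},
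\[
\eta(r):=\sum_j(\kappa_j*v)(r)\,\be_j\in\Hp,\qquad r\ge0.
\]
From \eqref{eq:diffX} we have, for $y\in\Hp$,
\begin{equation}\label{eq:shift}
\ip{X_{t+r}}y=\ip{X_t}{S_ry}+\int_0^r\theta_y(r-s)V_{t+s}\D s.
\end{equation}
Let $X^n$ be defined by \eqref{eq:diffX} from $x^n$ and $V^n$, and let $g^n_t(r)=\ME[V^n_{t+r}|\cF_t]$. Both \eqref{eq:mass} and \eqref{eq:shift} hold for $X^n$. Take $y=w$ and condition on $\cF_t$. This gives $\ell*g^n_t=1*\theta_{X^n_t}$. Convolving with $K$ and differentiating, we obtain $g_t^n=K*\theta_{X_t^n}$ a.e. Hence
\[
\big((\theta_u-\tfrac12v^2)*g_t^n\big)(r)=(v*\theta_{X^n_t})(r)=\ip{X_t^n}{\eta(r)},
\]
where Fubini's theorem applies because $g_t^n$ is locally bounded.

The operator $\eta(r)$ is diagonal, and $X_t$ has the same diagonal as $\sum_nX^n_t$. By independence we may multiply the identities \eqref{eq:volterra} over $n$. With \eqref{eq:shift} this yields
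\[
\ME\big[\E^{-\ip{X_{t+r}}u}\,\big|\,\cF_t\big]=\E^{-\ip{X_t}{S_ru+\eta(r)}}.
\]
By \ref{P3} and path continuity, $X$ is a conservative affine process with $\phi=0$ and $\psi(r,u)=S_ru+\eta(r)$. If it were regular, then $\ip Xw$ would have finite variation by Theorem \ref{thm:char} and \eqref{eq:purejump}. This contradicts \eqref{eq:mass}.\qed

\section{Conclusions and Outlook}
Theorems \ref{thm:ex} and \ref{thm:char} give the counterpart on $\Hp$ of the matrix characterization in \cite{CFMT11}. Moment conditions play no role for existence, and the Wishart term disappears. By Theorem \ref{thm:diff}, diffusion becomes possible once regularity is given up. We do not settle the following two problems.

\subsubsection*{On irregular processes}
We have not classified the affine processes that are not regular. The noise in \eqref{eq:diffX} acts only on the diagonal, and it would be interesting to know which non-commutative forms of noise can occur.

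\subsubsection*{On the trace class cone}
The question of \cite[Section 5]{CKK22} about trace class operators as a state space is not treated here. The jump intensity could then involve $\tr x$, and the dual cone no longer has the convergence property in \ref{P1}.

\appendix
\section{Reduction to orthogonal pairs}\label{app:orth}
The next lemma is a dimension-free form of the $2\times2$ argument in the proof of \cite[Theorem 3.2]{May12}.

\begin{lemma}\label{lem:orth}
Let $U,U'\subseteq H$ be orthogonal closed subspaces of equal dimension. Let $M(x,\cdot)$, $x\in\Hp_{U\oplus U'}$, be $\sigma$-finite measures on $\Hp$ that depend linearly on $x$, and put $\Lambda(x,u)=\int(1\wedge\ip\xi u)\,M(x,\D\xi)$. For $x,u\in\Hp_U$ there are $x_j,u_j\in\Hp_{U\oplus U'}$ with $\ip{x_j}{u_j}=0$, $\|x_j\|=\|x\|$, $\|u_j\|=\|u\|$ and
\[
\Lambda(x,u)\le2\sum_{j=0}^3\Lambda(x_j,u_j).
\]
\end{lemma}
\begin{proof}
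Let $p_j$ be the projection of $\R^2$ onto the line of angle $j\pi/4$, with $j$ taken modulo $4$. Identify $U\oplus U'$ with $U\otimes\R^2$ so that $x$ and $u$ become $x\otimes p_0$ and $u\otimes p_0$. Put $x_j=x\otimes p_j$, $u_j=u\otimes p_{j+2}$ and $\sigma=M(x\otimes I,\cdot)$. By linearity and the Radon-Nikodym theorem, there are positive semi-definite $2\times2$ matrices $A(\xi)$ and $C(\xi)$ with $\tr A=1$ such that
\[
M(x\otimes p,\D\xi)=\tr(A(\xi)p)\,\sigma(\D\xi),\qquad\ip\xi{u\otimes p}=\tr(C(\xi)p)
\]
for all positive semi-definite $p$. The vector $\vec A=(A_{11}-A_{22},2A_{12})$ has length at most $\tr A$, and the same holds for $C$. A direct computation gives
\[
\sum_{j=0}^3\tr(Ap_j)\tr(Cp_{j+2})=\tr A\,\tr C-\tfrac12\,\vec A\cdot\vec C\ge\tfrac12\tr C.
\]
Since $1\wedge\tr(Cp_{j+2})\ge\tr(Cp_{j+2})/(1\vee\tr C)$, we obtain
\[
\sum_{j=0}^3\Lambda(x_j,u_j)\ge\frac12\int(1\wedge\tr C)\D\sigma=\frac12\Lambda(x\otimes I,u\otimes I)\ge\frac12\Lambda(x,u).\qedhere
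\]
\end{proof}

\section{Bounded generators of positive semigroups}\label{app:gen}
The first part of the following lemma is standard.

\begin{lemma}\label{lem:gen}
Let $B\in\cL(\cH)$ and $c=\|B\|+1$.
\begin{enumerate}
\item If $\ip{Bx}u\ge0$ for all orthogonal $x,u\in\Hp$, then $(\E^{tB})_{t\ge0}$ is positive.
\item If $(\E^{tB})_{t\ge0}$ is positive, then for each $y\in\Hp$ there is $v\ge y$ with $\E^{tB}v\ge\E^{-ct}v$ for all $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The function $z\mapsto\|z^-\|^2=\operatorname{dist}(z,\Hp)^2$ is differentiable, with gradient $-2z^-$. Along $z=\E^{tB}x$ its time derivative is $2\ip{z^-}{Bz^-}-2\ip{z^-}{Bz^+}\le2\|B\|\|z^-\|^2$. If $x\in\Hp$, Gronwall's lemma gives $z^-=0$.

ii) Put $v_0=y$ and $v_{n+1}=|Bv_n|$. Then $\|v_n\|\le\|B\|^n\|y\|$, so $v=\sum_{n\ge0}c^{-n}v_n$ converges, and $v\ge y$. Moreover $Bv\ge-\sum_{n\ge0}c^{-n}v_{n+1}\ge-cv$. Hence $\E^{t(B+c)}v-v=\int_0^t\E^{s(B+c)}(B+c)v\D s\ge0$.
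\end{proof}

\end{document}
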